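\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\del}{\partial}
\newcommand{\sm}{\setminus}
\newcommand{\eps}{\epsilon}
\newcommand{\Tc}{T_{\mathrm{span}}^{\mathrm{cvx}}}
\newcommand{\MA}{\operatorname{MA}}
\newcommand{\co}{\operatorname{co}}
\newcommand{\mass}{\mathfrak{m}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\Po}{P^{\circ}}

\newtheorem{maintheo}{{\sc Theorem}}
\newtheorem{mainprop}{{\sc Proposition}}
\newtheorem{maincor}{{\sc Corollary}}
\newtheorem{lem}{{\sc Lemma}}[section]
\newtheorem{prop}[lem]{{\sc Proposition}}
\theoremstyle{definition}
\newtheorem{exam}[lem]{{\sc Example}}

\title[The least Monge--Amp\`ere mass]
{The Cauchy problem for the homogeneous real Monge--Amp\`ere equation:
least mass and uniqueness without convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

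\begin{document}

\begin{abstract}
Rubinstein and Zelditch proved that, for toric Cauchy data, the Legendre
transform potential has positive Monge--Amp\`ere mass after the convex
lifespan. We prove the same for every locally Lipschitz function with these
data, with no assumption of convexity or growth, and we show that before that
time the solution is unique in this class. Among potentials bounded from below
we determine the infimum of the mass up to time $T$: it is $1/T$ times the
$L^1$ distance from the symplectic potential at time $T$ to the cone of convex
functions. We also compute the mass of the Legendre transform potential, and
find the optimal rate at which mass must appear.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

The subject of this article is the extent to which the Cauchy problem for the
homogeneous real Monge--Amp\`ere equation (HRMA),
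\begin{equation}\label{HRMA}
\left\{
\begin{array}{rcll}
\MA\eta&=&0&\text{on } [0,T)\times\RR^n,\\[2pt]
\eta(0,\,\cdot\,)&=&\psi_0&\text{on } \RR^n,\\[2pt]
\del_s\eta(0,\,\cdot\,)&=&\dot\psi_0&\text{on } \RR^n,
\end{array}
\right.
\end{equation}
fails to be solvable once its classical solution has broken down.
As in Rubinstein--Zelditch \cite{RZ2}, the data come from the initial value
problem for geodesics of toric K\"ahler metrics. Thus $\psi_0$ is an open-orbit
K\"ahler potential, its gradient maps $\RR^n$ onto the interior $\Po$ of a
Delzant polytope $P$, and $\dot\psi_0$ comes from a smooth torus-invariant
function. Set
$$
u_0=\psi_0^\star,\qquad \dot u_0=-\dot\psi_0\circ(\nabla\psi_0)^{-1},\qquad
u_s=u_0+s\dot u_0,
$$
where $\star$ is the Legendre transform. The {\it convex lifespan} and the
{\it Legendre transform potential} are
$$
\Tc=\sup\{s\ge0: u_s\text{ is convex on }P\},\qquad
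\psi(s,x)=u_s^\star(x),\quad s\ge0 .
$$
The main theorem of \cite{RZ2} says that $\psi$ solves the HRMA where it is
differentiable, but has positive Monge--Amp\`ere mass as soon as $T>\Tc$.

That theorem concerns a single function, and gives no lower bound for its mass.
We consider all functions with the given data. Let
$X=[0,T)\times\RR^n$, and let $\calC_T$ be the set of locally Lipschitz
functions on $X$ that satisfy the two initial conditions in \eqref{HRMA}
pointwise. For $\eta\in\calC_T$ let $\del\eta$ be Clarke's generalized gradient
(\S\ref{ClarkeSub}), and define the {\it mass} of $\eta$ by
$$
\mass_T(\eta):=|\del\eta(X)|,
$$
where $|\cdot|$ is Lebesgue measure. Multiplicities are not counted.
If $\eta$ is convex, this is its Alexandrov mass
$\int_{(0,T)\times\RR^n}\MA\eta$. If $\eta$ is $C^1$, it is the measure of the
gradient image. We call $\eta$ a {\it weak solution} if $\mass_T(\eta)=0$.
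Finally, put
$$
D(T):=\inf_{v\text{ convex on }\Po}\int_P|u_T-v|\,dy,\qquad
F(T):=\int_P(u_T-u_T^{\star\star})\,dy .
$$
Then $D\le F$, and each of them is positive exactly when $T>\Tc$.

\begin{maintheo}\label{Thm1}
Let $0<T<\infty$.

\noindent
(i) A function $\eta\in\calC_T$ is a weak solution if and only if
$T\le\Tc$ and $\eta=\psi$.

\noindent
(ii) One has
$$
\inf\{\mass_T(\eta): \eta\in\calC_T,\ \eta-\psi_0\text{ is bounded below}\}
=\frac{D(T)}T .
$$
(iii) One has
$$
\inf\{\mass_T(\eta): \eta\in\calC_T\text{ is convex}\}=\frac{F(T)}T .
$$
Both infima are unchanged if $\eta$ is required to be smooth.
\end{maintheo}

The hypothesis in (ii) says that the potential $\eta-\psi_0$ on the toric
manifold is bounded below. It holds for every convex $\eta\in\calC_T$, and for
every $\eta\in\calC_T$ that is globally Lipschitz. We do not know whether the
value in (ii) remains the same without it. Part (i) needs no such hypothesis.

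The proof has three steps. The first is a pointwise estimate for the Legendre
transforms of the time slices $\eta_\tau=\eta(\tau,\,\cdot\,)$.

\begin{mainprop}\label{Prop1}
Let $\eta\in\calC_T$, with $\eta-\psi_0$ bounded below. For all $\tau\in(0,T)$
and $y\in\Po$,
$$
|\eta_\tau^\star(y)-u_\tau(y)|\le
\tau\,\big|\{\sigma\in\RR:(\sigma,y)\in\del\eta(X)\}\big| .
$$
\end{mainprop}

When $\eta$ is convex, the set on the right is an interval, and all of its
points arise from minima of $\eta$ minus a linear function. In general it can
be disconnected and of large diameter, and minima give only the lower bound for
$\eta_\tau^\star$. For the upper bound we use saddle points. We follow a
mountain pass level while the slope $\sigma$ increases, and show that it can
rise only while $(\sigma,y)\in\del\eta(X)$ (\S\ref{PassSection}).

The second step removes the growth hypothesis for weak solutions. It applies
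the same mountain pass estimate to bounded components of sublevel sets, in place
of slabs (\S\ref{UniqueSection}).

\begin{mainprop}\label{Prop2}
Every weak solution $\eta\in\calC_T$ satisfies $\eta\ge\psi$.
\end{mainprop}

The third step is the construction of smooth minimizing sequences
(\S\ref{LeastSection}). It also gives the following.

\begin{maincor}\label{Cor1}
The infimum of $\int_X|\det\nabla^2\eta|$, over all $\eta\in\calC_T\cap C^2(X)$
with $\eta-\psi_0$ bounded below, equals $D(T)/T$.
\end{maincor}

\subsection{Consequences for the Legendre transform potential}
The function $F$ also governs the Monge--Amp\`ere measure of $\psi$ itself.

\begin{maintheo}\label{Thm2}
The function $F$ is convex, and $\mass_T(\psi)$ equals its left derivative
$F'_-(T)$. In particular,
\begin{equation}\label{NotMin}
\mass_T(\psi)\ge\frac{F(T)}{T-\Tc}>\frac{F(T)}{T}\qquad\text{for }T>\Tc,
\end{equation}
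and
$\lim_{T\to\infty}\mass_T(\psi)=\int_P(\dot u_0-\dot u_0^{\star\star})\,dy$.
The support of $\MA\psi$ in $(0,\infty)\times\RR^n$ is the closure of the set
where $\psi$ is not differentiable.
\end{maintheo}

Thus, after the convex lifespan, $\psi$ never has the least mass, even among
convex functions. The limit above is the upper bound of
\cite[Proposition 3]{RZ2}, which is therefore attained asymptotically for all
data and in all dimensions. The next result describes times close to $\Tc$.

\begin{maintheo}\label{Thm3}
Suppose $\Tc<\infty$. There is $c>0$, depending on the data, such that for
$0<T-\Tc\le1$,
$$
D(T)\ge c\,(T-\Tc)^{n+\frac32},\qquad
\mass_T(\psi)\ge c\,(T-\Tc)^{n+\frac12}.
$$
For every $n\ge1$ both exponents are optimal.
\end{maintheo}

\subsection{Relation to earlier work}
The possibility that some other function solves the HRMA beyond $\Tc$ was
raised in \cite[\S3]{RZ1}. It was excluded in \cite{RZ3} for convex $C^1$
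solutions whose time slices are strictly convex with gradient image of closure
$P$. For convex $\eta$, Theorem \ref{Thm1}(i) can also be deduced from the
known fact that toric weak geodesics are affine in the symplectic potential
(see \cite{Gu} for smooth geodesics and, e.g., \cite[\S5]{N} for weak ones).
We claim no novelty for that special case. What is new here is the removal of
convexity, the optimal bounds in (ii) and (iii), and Theorems \ref{Thm2} and
\ref{Thm3}.

Without convexity, rigidity for the HRMA is usually obtained by proving that
solutions are developable. This was done for $C^2$ functions by
Hartman--Nirenberg \cite{HN}, for $C^1$ functions of two variables by Pogorelov
\cite[Chapter IX]{P} and Korobkov \cite{K}, and for Sobolev functions with two
derivatives by Jerrard--Pakzad \cite{JP}. These results do not cover the class
$\calC_T$, and our proof does not pass through developability. For the complex
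equation without symmetry, uniqueness can fail: Xiao \cite{X} has found distinct
bounded geodesic rays with the same initial tangent.

The tools we adapt come from critical point theory. They are the mountain pass
principle \cite{AR}, the deformation of nonsmooth functions \cite{Ch,CDM}, and
Struwe's idea of differentiating a minimax level with respect to a parameter
\cite{S}. We prove the versions that we need.

\section{Background}

\subsection{The symplectic potential}\label{ToricSub}
Write $P=\{l_1\ge0,\dots,l_d\ge0\}$ with $l_j$ the affine functions defining the
facets, and let $u_G=\sum_jl_j\log l_j$. Denote by $\calS$ the set of functions
$v$ on $P$ such that
$$
v-u_G\in C^\infty(P),\qquad \nabla^2v\ge cI\ \text{ on $\Po$ for some }c>0 .
$$
We use only the following facts about the data (see \cite{G} and
\cite[\S2.3]{RZ2}): the polytope $P$ is simple, $\dot u_0\in C^\infty(P)$, and
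$u_0\in\calS$. The lower bound on $\nabla^2u_0$ holds because its inverse is a
constant multiple of the Gram matrix of the generators of the torus action, and
so is bounded. It follows that $\Tc>0$, and that $u_s\in\calS$ for
$0\le s<\Tc$.

Legendre transforms of functions on $P$ are suprema over $P$. If
$v-u_G\in C^\infty(P)$, the supremum defining $v^\star(x)$ is attained only in
$\Po$, because $u_G$ has inward derivative $-\infty$ on $\del P$. Hence for
$v\in\calS$ the map $\nabla v:\Po\to\RR^n$ is a diffeomorphism. If $v_s$ is a
smooth path in $\calS$, then $\eta(s,x)=v_s^\star(x)$ is smooth and
\begin{equation}\label{GradEq}
\nabla\eta\big(s,\nabla v_s(y)\big)=\big(-\del_sv_s(y),\,y\big).
\end{equation}

For $y\in\Po$ we set
$$
z_y=(0,\nabla u_0(y)),\qquad p_y=(-\dot u_0(y),y),\qquad
\ell_y(s,x)=\langle x,y\rangle-u_s(y).
$$
The function $\ell_y$ is affine with gradient $p_y$, and
$\psi=\max_{y\in\Po}\ell_y$. On $X_0:=\{0\}\times\RR^n$ the function
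$\psi_0-\ell_y$ is nonnegative and strictly convex, vanishes only at $z_y$, and
tends to $+\infty$ at infinity. Note also that
$|\psi-\psi_0|\le T\max_P|\dot u_0|$ on $X$.

\subsection{Generalized gradients and the Monge--Amp\`ere operator}
\label{ClarkeSub}
Neighborhoods, boundaries and local minima in $X$ always refer to the relative
topology of $X$. Following Clarke \cite{Cl}, for $\eta\in\calC_T$ and $z\in X$
we set
$$
\del\eta(z)=\co\big\{\lim_{k\to\infty}\nabla\eta(z_k): z_k\to z,\
z_k\in X\sm X_0,\ \eta\text{ is differentiable at }z_k\big\}.
$$
This is a nonempty compact convex set. The map $\del\eta$ is locally bounded
with closed graph, so $\del\eta(X)$ is $\sigma$-compact. The convex hull cannot
be omitted in Theorem \ref{Thm1}: for every $T$, all limits of gradients of
$\psi$ lie on the graph of $-\dot u_0$.

If $\eta$ is convex, then $\del\eta$ is the usual subdifferential on $X\sm X_0$
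\cite[Theorem 25.6]{Ro}, and $\MA\eta(E)=|\del\eta(E)|$ for Borel sets
$E\subset X\sm X_0$ \cite{RT}. A convex function on $X$ with our Cauchy data has
$\del_s\eta\ge\dot\psi_0$. It is therefore locally Lipschitz up to $X_0$, and
belongs to $\calC_T$.

\begin{lem}\label{DataLemma}
Let $\eta\in\calC_T$.

\noindent
(i) For every $y\in\Po$ one has $p_y\in\del\eta(z_y)$.

\noindent
(ii) If $\eta$ is convex, then $\eta\ge\psi$ and
$\mass_T(\eta)=\int_{X\sm X_0}\MA\eta$.
\end{lem}

\begin{proof}
Write $z_y=(0,x)$, so that $p_y=(\dot\psi_0(x),\nabla\psi_0(x))$.

(i) Consider the average of $\nabla\eta$ over $(0,s)\times B_r(x)$. For small
$s$ and $r$ it lies in any prescribed convex neighborhood of $\del\eta(z_y)$.
As $s\to0$ it tends to the average of $(\dot\psi_0,\nabla\psi_0)$ over $B_r(x)$.
This follows from dominated convergence for the first component, and from the
divergence theorem for the others. Now let $r\to0$.

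(ii) A limit $(\sigma,y')$ of gradients at points tending to $z_y$ is a
subgradient of $\eta$ at $z_y$. Hence $y'=y$ and $\sigma\le\dot\psi_0(x)$. Since
$\del_s\eta\ge\dot\psi_0$, equality holds. So $\del\eta(z_y)=\{p_y\}$ and
$\eta\ge\ell_y$. Thus $\eta\ge\psi$, and $\del\eta(X_0)$ is the graph of
$-\dot u_0$ over $\Po$, which is a null set.
\end{proof}

\subsection{Continua}\label{ContSub}
A continuum is a nonempty compact connected set. We use two standard facts.
First, the intersection of a decreasing sequence of continua is a continuum, and
it meets every closed set that all of them meet. Second, if a component of a
compact metric space is disjoint from a closed subset, then it is contained in an
open and closed set disjoint from that subset.

\section{Deformations at regular slopes}

In this section and the next two, fix $\eta\in\calC_T$ and write
$$
K=\del\eta(X),\qquad f_p(z)=\eta(z)-\langle p,z\rangle,\qquad
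\Omega=\{(\sigma,y): y\in\Po,\ \sigma<-\dot u_0(y)\}.
$$
We show that if $p\notin K$, then $f_p$ can be pushed down near every point of
$X$ but one. This includes the points of the initial hyperplane $X_0$.

\begin{lem}\label{DefLemma}
Let $p=(\sigma,y)\notin K$, with $y\in\Po$.

\noindent
(i) Let $N\subset X\sm\{z_y\}$ be compact and let $\eps>0$. There is a
continuous map $\Phi:X\to X$, with $|\Phi(z)-z|<\eps$ for all $z$, that moves
every point of $N$, fixes every point at distance at least $\eps$ from $N$, and
satisfies
$$
f_p(\Phi(z))<f_p(z)\quad\text{whenever }\Phi(z)\ne z .
$$
In particular, no point other than $z_y$ is a local minimum of $f_p$.

\noindent
(ii) If $p\in\Omega$, then $z_y$ is a strict local minimum of $f_p$. If
$\sigma>-\dot u_0(y)$, then $f_p$ has no local minimum.
\end{lem}

\begin{proof}
Let $z\in X$. The compact convex set $\del\eta(z)$ does not contain $p$, so
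there is a unit vector $e$ with
\begin{equation}\label{SepEq}
\langle p'-p,e\rangle<0\qquad\text{for all }p'\in\del\eta(z).
\end{equation}
This is an open condition on $e$, so we may assume that its $s$-component $e_0$
is nonzero. By the definition of $\del\eta$, there are $\delta>0$ and a ball $B$
centered at $z$ such that $\langle\nabla f_p,e\rangle\le-\delta$ a.e.\ in
$B\cap X$. By Fubini's theorem and continuity,
\begin{equation}\label{DescEq}
f_p(z'+te)\le f_p(z')-\delta t\qquad\text{if }t\ge0\text{ and }
z',\,z'+te\in B\cap X .
\end{equation}

(i) Suppose $z\ne z_y$. For $z'=(s',x')\in X$ near $z$ and small $t\ge0$ we
define $\Theta(z',t)\in X$ as follows. If $z\notin X_0$ or $e_0>0$, let
$\Theta(z',t)=z'+te$. Otherwise $z\in X_0$ and $e_0<0$. The smooth function
$f_p|_{X_0}$ has its only critical point at $z_y$, so near $z$ it decreases
strictly along some unit vector $e'$ tangent to $X_0$. In this case let
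$$
\Theta(z',t)=z'+t_1e+(t-t_1)e',\qquad t_1=\min\{t,s'/|e_0|\} .
$$
That is, we move along $e$ until we reach $X_0$, and then along $e'$. In both
cases $\Theta$ is continuous, $|\Theta(z',t)-z'|\le t$, and
$f_p(\Theta(z',t))<f_p(z')$ for $t>0$.

Choose finitely many such maps $\Theta_1,\dots,\Theta_k$ and continuous functions
$\chi_j:X\to[0,1]$ such that the sets $\{\chi_j>0\}$ cover $N$. We require that
$\chi_j$ have compact support in the neighborhood on which $\Theta_j$ is defined,
at distance less than $\eps$ from $N$. For small $t\in(0,\eps/k)$ let
$\Phi_j(z')=\Theta_j(z',t\chi_j(z'))$, extended by the identity. The map $\Phi_j$
fixes the points where $\chi_j=0$, and strictly lowers $f_p$ at all others. Hence
$\Phi=\Phi_k\circ\dots\circ\Phi_1$ fixes the points where all the $\chi_j$
vanish, and strictly lowers $f_p$ at all others. The last assertion follows by
taking $N$ to be a point and $\eps$ small.

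(ii) Take $z=z_y$. By Lemma \ref{DataLemma}(i) we may put $p'=p_y$ in
\eqref{SepEq}, which gives $(\sigma+\dot u_0(y))e_0>0$. If
$\sigma>-\dot u_0(y)$, then $e_0>0$, and by \eqref{DescEq} the point $z_y$ is not
a local minimum either. If $p\in\Omega$, then $e_0<0$. Each point of $X\sm X_0$
near $z_y$ can then be moved along $e$ to a point of $X_0$ where $f_p$ is strictly
smaller. On $X_0$ the point $z_y$ is the strict minimum of $f_p$.
\end{proof}

\section{The mountain pass estimate}\label{PassSection}

The following estimate underlies both Propositions \ref{Prop1} and \ref{Prop2}.

\begin{prop}\label{PassProp}
Let $y\in\Po$ and $\kappa\in\{0,1\}$, and let $\ell$ be an affine function on
$\RR^{n+1}$ with gradient $q$. Set
$$
w=\ell-\kappa\eta,\qquad p(\lambda)=\frac{p_y+\lambda q}{1+\kappa\lambda},\qquad
Z=\{\lambda>0: p(\lambda)\in K\}.
$$
Let $G$ be a closed subset of $X$ and let $W>0$. Assume that

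(a) $p(\lambda)\in\Omega$ for all $\lambda>0$;

(b) $0\le w\le W$ on $G$, and $w=0$ on $\del G$;

(c) the sublevel sets of $\eta-\ell_y$ in $G$ are compact.

\noindent
Then $\eta\ge\ell_y-W|Z|$ at every point of $G$ where $w>0$.
\end{prop}

\begin{proof}
We may assume $|Z|<\infty$. Fix $z_1\in G$ with $w(z_1)>0$. For $\lambda\ge0$ put
$$
g_\lambda=\eta-\ell_y-\lambda w
=(1+\kappa\lambda)f_{p(\lambda)}+\text{const}.
$$
By (b) and (c), each $g_\lambda$ has compact sublevel sets in $G$. Let $\calF$ be
the family of continua in $G$ that contain $z_1$ and meet $X_0$, and define
$$
d(\lambda)=\inf_{\Gamma\in\calF}\ \max_\Gamma\big(g_\lambda-g_\lambda(z_1)\big)
\ \ge0 .
$$

\smallskip\noindent
{\it First step: $d(\Lambda)=0$ for some $\Lambda>0$.}
On $\del G$ we have $g_\lambda=g_0$, which is bounded below, while
$g_\lambda(z_1)\to-\infty$ as $\lambda\to\infty$. Since $|Z|<\infty$, we can
choose $\Lambda\notin Z$ so large that the compact set
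$$
S=\{z\in G: g_\Lambda(z)\le g_\Lambda(z_1)\}
$$
misses $\del G$. Suppose that the component of $z_1$ in $S$ misses $X_0$. By
\S\ref{ContSub}, it lies in a compact set $S'\subset S\sm X_0$ that is open in
$S$. Let $z$ minimize $g_\Lambda$ on $S'$. Every point of $X$ near $z$ lies in
$S'$ or in $G\sm S$, so $z$ is a local minimum of $g_\Lambda$ on $X$. As
$z\notin X_0$, this contradicts Lemma \ref{DefLemma}(i). Hence this component
belongs to $\calF$, and $d(\Lambda)=0$.

In particular $\calF\ne\emptyset$, so $d$ is finite. By (b) it is Lipschitz with
constant $W$. The infimum defining $d(\lambda)$ is attained: intersect the
components of $z_1$ in the sets
$\{z\in G:g_\lambda(z)\le g_\lambda(z_1)+d(\lambda)+1/k\}$, $k\ge1$.

\smallskip\noindent
{\it Second step: if $\lambda>0$, $\lambda\notin Z$ and $d'(\lambda)$ exists,
then $d'(\lambda)\ge0$.}
If $d(\lambda)=0$, then $\lambda$ is a minimum point of $d$ and $d'(\lambda)=0$.
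Assume $d(\lambda)>0$. Let $\Gamma\in\calF$ attain the infimum, choose
$b\in\Gamma\cap X_0$, and set
$$
\beta=g_\lambda(z_1)+d(\lambda),\qquad V=\{z\in X:w(z)<w(z_1)\}.
$$
The open set $V$ contains $\del G$.

Let $z^*$ be the unique minimum point of $g_\lambda$ on $X_0$. Then
$g_\lambda(z^*)<\beta$. Indeed, otherwise $z^*=b$ and $g_\lambda(z^*)=\beta$. By
(a) and Lemma \ref{DefLemma}(ii), $z^*$ would then be an isolated point of
$\Gamma$. But $\Gamma$ is connected, and has more than one point since
$d(\lambda)>0$.

If $b\notin V$ and $g_\lambda(b)=\beta$, then $b$ is interior to $G$ and
$b\ne z^*$. In this case we add to $\Gamma$ a short segment from $b$ toward
$z^*$, along which $g_\lambda$ strictly decreases, and replace $b$ by the other
end of the segment. We may therefore assume that the compact set
$$
N=\{z\in\Gamma\sm V: g_\lambda(z)=\beta\}
$$
does not contain $b$. It also misses $z_1$, $z^*$ and $\del G$.

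Choose $\eps>0$ so that the $2\eps$-neighborhood of $N$ in $X$ lies in
$G\sm\{z_1,b\}$, and let $\Phi$ be given by Lemma \ref{DefLemma}(i) for
$p=p(\lambda)$. Then $\Gamma'=\Phi(\Gamma)$ belongs to $\calF$. On $\Gamma'$ we
have $g_\lambda\le\beta$, with equality only at points of $V$. By compactness,
$g_\lambda\le\beta-\theta$ on $\Gamma'\sm V$ for some $\theta>0$. Now
$$
g_{\lambda-h}-g_{\lambda-h}(z_1)=g_\lambda-g_\lambda(z_1)+h\,(w-w(z_1)).
$$
For $h>0$ the right side is at most $d(\lambda)$ on $\Gamma'\cap V$, and at most
$d(\lambda)-\theta+hW$ on $\Gamma'\sm V$. Hence $d(\lambda-h)\le d(\lambda)$ for
small $h>0$, as required.

\smallskip\noindent
{\it Third step.} By the first two steps,
$$
d(0)=-\int_0^\Lambda d'(\lambda)\,d\lambda\le W|Z| .
$$
On the other hand $g_0\ge0$ on $X_0$, so $d(0)\ge-g_0(z_1)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Prop1}]
Let $K_y=\{\sigma:(\sigma,y)\in K\}$, and assume as we may that $|K_y|<\infty$.
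Put $g=\eta-\ell_y$ and $G=[0,\tau]\times\RR^n$. Since $\eta-\psi_0$ is bounded
below, $g$ has compact sublevel sets in $G$. Moreover,
$$
u_\tau(y)-\eta_\tau^\star(y)=\min_{x}g(\tau,x).
$$

Apply Proposition \ref{PassProp} with $\kappa=0$, $w=\tau-s$ and $W=\tau$. Here
$\del G=\{\tau\}\times\RR^n$ and $p(\lambda)=(-\dot u_0(y)-\lambda,y)$, so
$|Z|\le|K_y|$. We obtain $g\ge-\tau|K_y|$ for $s<\tau$, and by continuity for
$s=\tau$.

For the opposite bound, let $\lambda>0$ satisfy
$\lambda-\dot u_0(y)\notin K_y$. By Lemma \ref{DefLemma}(ii), the function
$g-\lambda s$ has no local minimum on $X$. So its minimum over $G$ is attained at
$s=\tau$. This minimum is at most the value at $z_y$, which is $0$. Hence
$\min_xg(\tau,x)\le\lambda\tau$. The infimum of all such $\lambda$ is at most
$|K_y|$.
\end{proof}

\section{Uniqueness and lifespan of weak solutions}\label{UniqueSection}

A weak solution is not assumed to have any particular behavior at infinity, so
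Proposition \ref{Prop1} does not yet apply to it. We first prove the bound
$\eta\ge\psi$ on bounded components of sublevel sets. That bound in turn keeps
these components bounded as the level rises.

\begin{proof}[Proof of Proposition \ref{Prop2}]
Assume $|K|=0$, and fix $z_1=(s_1,x_1)\in X$.

\smallskip\noindent
{\it First step: choice of a slope.}
Fix $\tau\in(s_1,T)$, a closed ball $B\subset\Po$, and a compact convex set
$\Gamma_0\subset[0,s_1]\times\RR^n$ that contains $z_1$ and all $z_y$ with
$y\in B$. Since $|K|=0$, there are points $q=(-R,y_0)\notin K$ with $y_0\in B$
and $R$ arbitrarily large. With $C$ independent of $q$, we have
$$
f_q\le Rs_1+C\ \text{ on }\Gamma_0,\qquad
\psi-\langle q,\cdot\,\rangle\ge\ell_{y_0}-\langle q,\cdot\,\rangle\ge Rs-C
\ \text{ on }X .
$$
Put $a_1=R(s_1+\tau)/2$ and
$$
E=\{z\in X:\psi(z)-\langle q,z\rangle\le a_1\}.
$$
For large $R$ we have $\Gamma_0\subset\{f_q<a_1\}$ and
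$E\subset\{s\le\tau\}$. Since $\psi-\psi_0$ is bounded and $y_0\in\Po$, the set
$E$ is then compact. Fix such a $q$, with in addition
\begin{equation}\label{REq}
R>\max_P|\dot u_0|+\operatorname{diam}P\cdot\max_P|\nabla\dot u_0| .
\end{equation}

By \eqref{REq}, the point $q$ and all the points
$$
\Psi(r,y)=(1-r)p_y+rq,\qquad (r,y)\in(0,1)\times\Po,
$$
lie in $\Omega$. The Jacobian determinant of $\Psi$ is
$$
(1-r)^n\big(-R+\dot u_0(y)+\langle\nabla\dot u_0(y),y_0-y\rangle\big),
$$
which never vanishes. Hence $\Psi^{-1}(K)$ is a null set. By Fubini's theorem and
the substitution $r=\lambda/(1+\lambda)$,
\begin{equation}\label{NullEq}
\Big|\Big\{\lambda>0:\frac{p_y+\lambda q}{1+\lambda}\in K\Big\}\Big|=0
\qquad\text{for a.e. }y\in\Po .
\end{equation}

\smallskip\noindent
{\it Second step: an a priori bound.}
Let $a_0=f_q(z_{y_0})$, so that $a_0<a_1$. For $a\in(a_0,a_1]$ let $U_a$ be the
component of $z_{y_0}$ in $\{f_q<a\}$. It is open and path connected, and $f_q=a$
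on $\del U_a$. We claim:
\begin{equation}\label{ClaimEq}
\text{if $U_a$ is relatively compact in $X$, then $\eta\ge\psi$ on $U_a$ and
$U_a\subset E$.}
\end{equation}
Indeed, apply Proposition \ref{PassProp} with $G=\overline{U_a}$, $\kappa=1$ and
$\ell=a+\langle q,\cdot\,\rangle$, so that $w=a-f_q$. By \eqref{NullEq} we get
$\eta\ge\ell_y$ on $U_a$ for a.e.\ $y$, and hence for all $y\in\Po$. So
$\eta\ge\psi$ on $U_a$, and there $\psi-\langle q,\cdot\,\rangle\le f_q<a_1$.

\smallskip\noindent
{\it Third step: continuation.}
Let $A$ be the set of $a\in(a_0,a_1]$ for which $U_a$ is relatively compact in
$X$. By Lemma \ref{DefLemma}(ii), $A$ contains all $a$ close to $a_0$. Let
$a^*=\sup A$. By path connectedness $U_{a^*}=\bigcup_{a<a^*}U_a$. So
\eqref{ClaimEq} gives $U_{a^*}\subset E$, and $a^*\in A$.

Suppose $a^*<a_1$. Let $E'$ be a compact neighborhood of $E$ in $X$. For
$a\in(a^*,a_1]$ the set $U_a$ is not contained in $E'$, so the component of
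$z_{y_0}$ in $E'\cap\{f_q\le a\}$ meets $\del E'$. Intersecting these components
as $a\downarrow a^*$, we obtain a continuum $\Gamma\subset\{f_q\le a^*\}$ that
contains $z_{y_0}$ and meets $\del E'$. Apply Lemma \ref{DefLemma}(i) with $p=q$
and $N=\Gamma\cap\{f_q=a^*\}$. For small $\eps$, the continuum $\Phi(\Gamma)$
contains $z_{y_0}$ and lies in $\{f_q<a^*\}$. Hence
$\Phi(\Gamma)\subset U_{a^*}\subset E$. But $\Phi(\Gamma)$ has a point within
$\eps$ of $\del E'$, which is impossible if
$\eps<\operatorname{dist}(E,\del E')$.

Thus $a_1\in A$. Since $z_1\in\Gamma_0\subset U_{a_1}$, \eqref{ClaimEq} gives
$\eta(z_1)\ge\psi(z_1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm1}(i)]
If $T\le\Tc$, then $\psi$ is smooth on $X$, and $\mass_T(\psi)=0$ by
\eqref{GradEq}.

Conversely, let $\eta$ be a weak solution. By Proposition \ref{Prop2},
$\eta-\psi_0$ is bounded below. Let $0<\tau<T$. By Proposition \ref{Prop1} and
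Fubini's theorem, $\eta_\tau^\star=u_\tau$ a.e.\ in $\Po$. The function
$\eta_\tau^\star$ is finite and convex on $\Po$, hence continuous, so the
equality holds everywhere in $\Po$. Thus $u_\tau$ is convex for all $\tau<T$,
and $T\le\Tc$.

Given $y\in\Po$, the supremum defining $\eta_\tau^\star(y)$ is attained at some
$x$. This $x$ is a subgradient of $\eta_\tau^\star$ at $y$, so
$x=\nabla u_\tau(y)$. Therefore
$\eta(\tau,x)=\langle x,y\rangle-u_\tau(y)=\psi(\tau,x)$. Since
$u_\tau\in\calS$, every $x\in\RR^n$ arises in this way.
\end{proof}

\section{The least mass}\label{LeastSection}

The minimizing sequences will change their velocity in a thin layer near $s=0$,
and then head almost straight for a prescribed convex function.

\begin{lem}\label{ApproxLemma}
Every integrable convex function $v$ on $\Po$ is an $L^1$ limit of functions in
$\calS$. If $v$ is continuous on $P$, the convergence can be taken to be uniform.
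\end{lem}

\begin{proof}
Fix $y_*\in\Po$. For $\theta<1$ the function $v(y_*+\theta(y-y_*))$ is convex
near $P$, and it tends to $v$ in the required sense as $\theta\to1$. After
mollifying, we may therefore assume that $v\in C^\infty(P)$. The function
$t\log t-(t+\eps)\log(t+\eps)$ is convex on $[0,\infty)$. So
$$
v+\eps|y|^2+\sum_j\big(l_j\log l_j-(l_j+\eps)\log(l_j+\eps)\big)
$$
belongs to $\calS$, and it tends uniformly to $v$ as $\eps\to0$.
\end{proof}

\begin{lem}\label{LayerLemma}
For each $v\in\calS$ there is a smooth $\eta\in\calC_T$, with $\eta-\psi_0$
bounded, such that
$$
\mass_T(\eta)\le\int_X|\det\nabla^2\eta|\le\frac1T\int_P|u_T-v|\,dy .
$$
If $v\le u_T$, then $\eta$ is convex.
\end{lem}

\begin{proof}
Let $h=(u_T-v)/T\in C^\infty(P)$. For $\rho>0$ and $s\in[0,T]$ set
$$
v_s=\Big(1-\frac sT\Big)u_0+\frac sT\,v+\rho\,(1-e^{-s/\rho})\,h .
$$
The Hessian of the sum of the first two terms is bounded below by a positive
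constant independent of $s$. So for small $\rho$ we have $v_s\in\calS$ for all
$s$. Also $v_0=u_0$ and $\del_sv_s|_{s=0}=\dot u_0$. By \eqref{GradEq}, the smooth
function $\eta(s,x)=v_s^\star(x)$ lies in $\calC_T$. The difference $\eta-\psi_0$
is bounded because $v_s-u_0$ is.

The first inequality is the area formula. Changing variables to $(s,y)$ and using
\eqref{GradEq}, we find
$$
\int_X|\det\nabla^2\eta|=\int_P\int_0^T|\del_s^2v_s|\,ds\,dy
=(1-e^{-T/\rho})\int_P|h|\,dy ,
$$
which gives the second. If $h\ge0$, then $v_s(y)$ is concave in $s$. In that case
$\eta=\sup_y(\langle x,y\rangle-v_s(y))$ is a supremum of convex functions of
$(s,x)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm1}(ii), (iii) and of Corollary \ref{Cor1}]
Let $\eta\in\calC_T$, with $\eta-\psi_0$ bounded below. Integrating Proposition
\ref{Prop1} over $\Po$ gives
\begin{equation}\label{IntEq}
\int_P|u_\tau-\eta_\tau^\star|\,dy\le\tau\,\mass_T(\eta),\qquad 0<\tau<T .
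\end{equation}
Since $\eta_\tau^\star$ is convex, the left side is at least $D(\tau)$. If $\eta$
is convex, then $\eta\ge\psi$ by Lemma \ref{DataLemma}(ii). In that case
\eqref{IntEq} applies, $\eta_\tau^\star\le u_\tau^{\star\star}\le u_\tau$, and
the left side is at least $F(\tau)$. The functions $D$ and $F$ are Lipschitz
because $\dot u_0$ is bounded. Letting $\tau\to T$ gives the lower bounds in (ii)
and (iii). By the area formula it also gives the lower bound in Corollary
\ref{Cor1}.

The upper bounds in (ii) and in Corollary \ref{Cor1} follow from Lemmas
\ref{ApproxLemma} and \ref{LayerLemma}. For (iii), note that $u_T^{\star\star}$
is finite, convex and lower semicontinuous on the polytope $P$, and is therefore
continuous there \cite[Theorem 10.2]{Ro}. Approximate it uniformly by functions
in $\calS$, subtract small constants so that these lie below $u_T$, and apply
Lemma \ref{LayerLemma}.
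\end{proof}

If $D(T)=0$, then $u_T$ is an $L^1$ limit of convex functions, and so has
nonnegative Hessian. This justifies the assertion that $D(T)>0$ for $T>\Tc$.

\begin{exam}
Giving up convexity can lower the least mass. Take $P=[-1,1]$, $u_0=u_G$ and
$\dot u_0=-y^2$, as in \cite[\S3]{RZ2}. Here $\Tc=1$. For $T>1$ the function
$u_T$ attains its minimum $m$ at exactly two points $\pm a$. Its convexification
equals $m$ on $[-a,a]$ and $u_T$ elsewhere. For
$v=\max\{u_T^{\star\star},m+\eps\}$ one has
$\int_P|u_T-v|=F(T)-2a\eps+o(\eps)$. Hence $D(T)<F(T)$.
\end{exam}

\section{The mass of the Legendre transform potential}

\begin{proof}[Proof of Theorem \ref{Thm2}]
For $y\in\Po$ let
$$
\mu_y(s)=-u_s^{\star\star}(y)=\min_x\big(\psi(s,x)-\langle x,y\rangle\big).
$$
This function is convex in $s$, since $\psi$ is convex. It is Lipschitz with
constant $\max_P|\dot u_0|$, and it equals $-u_s(y)$ for $s<\Tc$. In particular
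$F(s)=\int_P(u_s(y)+\mu_y(s))\,dy$ is convex.

Let $s>0$. A point $(\sigma,y)$ lies in $\del\psi(\{s\}\times\RR^n)$ exactly when
$\psi-\langle(\sigma,y),\cdot\,\rangle$ attains its minimum at time $s$, that is,
when $\sigma\in\del\mu_y(s)$. So the fiber of $\del\psi((0,T)\times\RR^n)$ over
$y$ is an interval, whose endpoints are $-\dot u_0(y)$ and the left derivative of
$\mu_y$ at $T$. Its length is the left derivative of $u_s(y)+\mu_y(s)$ at $s=T$.
All subgradients of $\psi$ lie in $\RR\times P$. By Lemma \ref{DataLemma}(ii),
Fubini's theorem and dominated convergence, $\mass_T(\psi)=F'_-(T)$.

Inequality \eqref{NotMin} follows from the convexity of $F$, since $F(\Tc)=0$,
$F(T)>0$ and $\Tc>0$. Convexity also shows that $F'_-(T)$ and $F(T)/T$ have the
same limit as $T\to\infty$. This limit is
$\int_P(\dot u_0-\dot u_0^{\star\star})$, because $u_T/T\to\dot u_0$ uniformly.

It remains to identify the support. Where $\psi$ is differentiable, its gradient
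is one of the $p_y$, and these form a null set. So the support lies in the closure
of the singular set. Conversely, let $z$ be a singular point. Then the maximum in
$\psi(z)=\max_y\ell_y(z)$ is attained at two distinct points $y_1,y_2\in\Po$.
Indeed, if it were attained only at $y$, every limit of gradients at $z$ would
equal $p_y$. The set $\{\psi=\ell_{y_i}\}$ lies on the line
$x=\nabla u_0(y_i)+s\nabla\dot u_0(y_i)$. These two lines differ at $s=0$, so they
meet only at $z$. Hence, with $\ell=\frac12(\ell_{y_1}+\ell_{y_2})$, the function
$\psi-\ell\ge0$ vanishes only at $z$. Let $B$ be a small ball centered at $z$. For
all $p$ near $\nabla\ell$, the function $\psi-\langle p,\cdot\,\rangle$ has a
minimum in the interior of $B$. Thus $|\del\psi(B)|>0$.
\end{proof}

\section{The rate at which mass appears}

The exponents in Theorem \ref{Thm3} reflect the fact that convexity may first be
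lost along an edge of $P$.

\begin{proof}[Proof of the inequalities in Theorem \ref{Thm3}]
Write $T_*=\Tc$ and $\eps=T-T_*\in(0,1]$. Choose $s_i\downarrow T_*$, points
$y_i\in\Po$ and unit vectors $\xi_i$ with $\del^2_{\xi_i}u_{s_i}(y_i)<0$. We may
assume that $y_i\to y_*\in P$ and $\xi_i\to\xi$. Let $J=\{j:l_j(y_*)=0\}$, and let
$k$ be its cardinality. Near $y_*$ we have $u_s=\sum_{j\in J}l_j\log l_j+R_s$,
with $R_s$ smooth up to $\del P$. Thus
$$
\sum_{j\in J}\frac{\langle\nabla l_j,\xi_i\rangle^2}{l_j(y_i)}
+\del^2_{\xi_i}R_{s_i}(y_i)<0 .
$$
It follows that $\langle\nabla l_j,\xi\rangle=0$ for $j\in J$, and that
$\del_\xi^2R_{T_*}(y_*)\le0$.

Since $P$ is simple, the vectors $\nabla l_j$, $j\in J$, are independent. Hence
$k\le n-1$. Choose affine coordinates
$(t,y',y'')\in\RR\times\RR^{n-k-1}\times\RR^k$ centered at $y_*$, with
$\del_t=\del_\xi$ and $y''=(l_j)_{j\in J}$. Near $y_*$ the function
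$\del_t^2u_{T_*}=\del_t^2R_{T_*}$ is smooth up to $\del P$. It is nonnegative
because $u_{T_*}$ is convex, so it vanishes at $y_*$ together with its first
derivatives in $t$ and $y'$. Therefore
$$
\del_t^2u_{T_*}\le C\,(t^2+|y'|^2+|y''|).
$$
Now $T_*u_T=Tu_{T_*}-\eps u_0$, and $u_0\in\calS$. So there are $\delta,c_1>0$,
independent of $\eps$, such that with $r=\delta\sqrt\eps$,
$$
\del_t^2u_T\le-c_1\eps\qquad\text{on the box }\
|t|\le r,\quad |y'_i|\le r,\quad 0<y''_j\le r^2 .
$$

Let $\zeta(t)=(r^2-t^2)^2$. Then $\zeta$ and $\zeta'$ vanish at $\pm r$, and
$|\zeta''|\le8r^2$ on $[-r,r]$. For any convex $v$, two integrations by parts along
a $t$-segment of the box give
$$
8r^2\int_{-r}^r|v-u_T|\,dt\ge\int_{-r}^r(v-u_T)\,\zeta''\,dt
\ge c_1\eps\int_{-r}^r\zeta\,dt=\frac{16}{15}c_1\eps r^5 .
$$
Integrating in $y'$ and $y''$, we obtain
$$
D(T)\ge c_2\,\eps\, r^{n+k+2}=c\,\eps^{2+\frac{n+k}2}\ge c\,\eps^{n+\frac32}.
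$$
Finally, $\mass_T(\psi)\ge F(T)/\eps\ge D(T)/\eps$ by \eqref{NotMin}.
\end{proof}

The following example shows that the exponents are optimal, and completes the proof
of Theorem \ref{Thm3}.

\begin{exam}
On $(\mathbb P^1)^n$ take $P=[-1,1]\times[0,1]^{n-1}$ and $u_0=u_G$, and set
$$
\dot u_0=Q^2-Q,\qquad Q(y)=y_1^2+y_2+\dots+y_n .
$$
The function $Q$ is nonnegative and convex on $P$. The function $u_G-Q$ is convex
as well, since $\nabla^2u_G$ is diagonal and $\del_1^2u_G=2/(1-y_1^2)\ge2$. Hence
$$
u_s=(u_G-Q)+sQ^2+(1-s)Q
$$
is convex for $s\le1$. As $y\to0$ we have $\del_1^2u_s\to2-2s$. So $\Tc=1$.

For $s=1+\eps$ and $a=\eps/(2s)$ we have $u_s=(u_G-Q)+s(Q-a)^2-sa^2$. Replacing
$(Q-a)^2$ by $\max\{Q-a,0\}^2$ gives a convex minorant of $u_s$. It differs from
$u_s$ by at most $sa^2$, and only on the set $\{Q<a\}$, whose measure is at most
$2a^{n-\frac12}$. Together with Theorem \ref{Thm2} this gives
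$$
D(1+\eps)\le F(1+\eps)\le \eps^{n+\frac32},\qquad
\mass_{1+\eps}(\psi)\le\frac{F(1+2\eps)}{\eps}\le 2^{n+\frac32}\,\eps^{n+\frac12}.
$$
\end{exam}

\end{document}
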